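\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}
\newcommand{\R}{\check{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\done}{\hfill$\square$\par\medskip}
\allowdisplaybreaks

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf\large A Short Proof of the Classification of Eight-vertex}
\vskip6pt
\centerline{\bf\large Solutions of the Colored Yang-Baxter Equation}
\vskip1cm

\begin{center}
\begin{minipage}{125mm}\small
{\bf Abstract:} S.-K. Wang classified the meromorphic eight-vertex solutions of
the colored Yang-Baxter equation by computer elimination. We give a short proof
that can be checked by hand. Two identities separate the Baxter type from the
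Free-Fermion type. A linear change of the weights then puts all six families of
gauge solutions into one formula, which is verified in one computation. The
initial condition is not assumed. The solutions that violate it form three
families; one of them, independent of the spectral parameter, must be added to
Wang's list.
\end{minipage}
\end{center}

\subsection*{\S 0. Introduction}

The Yang-Baxter equation [1,2] has two classical kinds of eight-vertex solutions.
One is Baxter's solution for the zero-field model [2]. The other satisfies the
free-fermion condition of Fan and Wu [3] and carries colors in addition to the
spectral parameter (see Refs. 4--6). In Ref. 7 Wang showed that every gauge
solution, that is, every normalized eight-vertex solution satisfying the initial
condition, belongs to one of three basic families of these two kinds or to one of
three degenerate forms. This is his Theorem 3.1, from which he obtained the general
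solution. His proof eliminates variables from twelve polynomial equations by Wu's
method on a computer and integrates the resulting cases separately. The converse
is also left to symbolic computation.

Several other approaches are known. Krichever studied generic solutions by
algebraic geometry in Ref. 8, and solutions of difference form are treated in
Refs. 9 and 10. The works closest to ours, after Ref. 7, are Refs. 11--13, all of
which assume the initial condition. In Ref. 11 Khachatryan merges the spectral and
color parameters into one variable and solves consistency conditions case by case,
according to the derivatives of the weights at the initial point. In Ref. 12
de Leeuw et al.\ first find the integrable Hamiltonians by the boost operator and
then solve the Sutherland equations for each class; Ref. 14 extends this to all
regular $4\times4$ solutions. In Ref. 13 the Sutherland equations are used to derive
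an invariant that distinguishes the two kinds. Solutions without the initial
condition are studied in Ref. 15, by expansion around Hietarinta's constant
solutions [16].

The purpose of this paper is to prove Wang's classification, in both directions, by
a short direct argument. The elimination is replaced by the two identities (2.3).
The Hamiltonians need not be classified. The separate integrations and
verifications are replaced by the single normal form (2.8), which splits into
cases only when it is written in Jacobi functions. Apart from elementary complex
analysis, we use only the facts about these functions stated at the start of \S 3.

Some of the ingredients are borrowed. The normalization and the reflection symmetry
in \S 1 are from Ref. 7, and the use of one composite variable is from Ref. 11.
Reading the equation as a linear system for one of its three matrices goes back to
Ref. 2. Differentiating it at the initial point is standard (see Refs. 7, 10, 12
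and 17). The quadratic invariants of Proposition 2.1 are known in other coordinates
(see Refs. 2, 4, 5 and 7). In the free-fermion case our curve is a twisted Edwards
curve, and (3.7) gives its known addition laws [18,19]; we prove them by Euler's
method.

In section one we normalize the equation and find all solutions that violate the
initial condition. In section two we derive the normal form. In section three we
make it explicit and verify it, which proves the main theorem. Section four gives
the general solution and a correction to the list of trivial solutions in Ref. 7.

\subsection*{\S 1. The equation, its symmetries and the initial condition}

Let the colors range over a domain $\Omega\subset\C$. The equation to be solved is
\[
\R_{12}(u,\xi,\eta)\R_{23}(u+v,\xi,\zeta)\R_{12}(v,\eta,\zeta)
=\R_{23}(v,\eta,\zeta)\R_{12}(u+v,\xi,\zeta)\R_{23}(u,\xi,\eta),
\tag{1.1}
\]
where $\R_{12}=\R\otimes 1$, $\R_{23}=1\otimes\R$ and
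\[
\R=\begin{pmatrix}a_1&0&0&a_7\\0&a_2&a_5&0\\0&a_6&a_3&0\\a_8&0&0&a_4\end{pmatrix}.
\tag{1.2}
\]
A solution is of {\em eight-vertex type} if the weights $a_i(u,\xi,\eta)$ are
meromorphic on $\C\times\Omega^2$ and none vanishes identically. The answer involves
functions of the color that are in general multivalued, so we shrink $\Omega$ to a
disc whenever we need a branch. A solution is determined by such a restriction (see
also Remark 1).

The five {\em solution transformations} of Ref. 7 are the following.
\begin{itemize}\itemsep0pt
\item[\bf(A)] Exchange the indices $1\leftrightarrow4$, $5\leftrightarrow6$, or the
indices $2\leftrightarrow3$, $7\leftrightarrow8$.
\item[\bf(B)] Multiply $\R$ by a scalar function.
\item[\bf(C)] Change the signs of $a_5$ and $a_6$, or replace $\R$ by
$(D(\xi)\otimes D(\eta))\,\R\,(D(\eta)\otimes D(\xi))^{-1}$ with
$D={\rm diag}(N,1)$. The latter multiplies $a_2,a_3$ by $(N(\xi)/N(\eta))^{\pm1}$ and
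$a_7,a_8$ by $(N(\xi)N(\eta))^{\pm1}$.
\item[\bf(D)] Rescale the spectral parameter.
\item[\bf(E)] Reparametrize the colors.
\end{itemize}

For points $x=(x_1,\xi)$ and $y=(y_1,\eta)$ of $\C\times\Omega$ we write
$a_i(x,y)=a_i(x_1-y_1,\xi,\eta)$. These functions are invariant under simultaneous
translation of $x_1$ and $y_1$. Note that if $\psi$ is holomorphic on a bidisc and
$\psi(x)-\psi(y)$ is translation invariant, then $\partial\psi/\partial x_1$ is
constant, so that
\[
\psi(x)=\lambda x_1+F(\xi).\tag{1.3}
\]
The three matrices in (1.1) have the weights
\[
u_i=a_i(x,y),\qquad w_i=a_i(x,z),\qquad v_i=a_i(y,z).
\]

On the span of the basis vectors $111,122,212,221$, the operator $\R_{12}$ has the
matrix (1.2), and $\R_{23}$ has the matrix
$\left(\begin{smallmatrix}a_1&a_7\\a_8&a_4\end{smallmatrix}\right)\oplus
\left(\begin{smallmatrix}a_2&a_5\\a_6&a_3\end{smallmatrix}\right)$.
On the span of $222,211,121,112$ the same holds after both exchanges in (A). Four of
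the sixteen entries of the first block of (1.1) read
\[
u_3w_2v_3=u_2w_3v_2,\quad u_2w_8v_7=u_3w_7v_8,\quad
u_8w_7v_2=u_7w_8v_3,\quad u_7w_3v_8=u_8w_2v_7 .
\]
Put $f=a_3/a_2$ and $h=a_8/a_7$. The first equation, with a generic $z$ fixed, gives
$f=M(x)/M(y)$. The next two say that $h/(M(x)M(y))$ depends on neither $x$ nor $y$;
call this constant $l$. Since $fh=lM(x)^2$ is translation invariant, $M$ depends
only on the color. Hence (C) with $N^2=\sqrt{l}\,M$, followed by (B), gives
\[
a_2=a_3=1,\qquad a_7=a_8 .
\]
We call such a solution {\em normalized}. The four equations above then hold
trivially, and the remaining entries of the two blocks are
\begin{align*}
u_1w_5-u_5w_1&=v_5-u_7w_7v_6,\tag{1.4a}\\
v_7(u_1w_1-u_5w_5)&=w_7v_1-u_7v_4,\tag{1.4b}\\
v_1w_6-v_6w_1&=u_6-v_7w_7u_5,\tag{1.4c}\\
u_7(v_1w_1-v_6w_6)&=w_7u_1-v_7u_4,\tag{1.4d}\\
u_1v_1-u_6v_5&=w_1-u_7v_7w_4,\tag{1.4e}\\
w_7(u_1v_5-u_6v_1)&=v_7w_5-u_7w_6,\tag{1.4f}
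\end{align*}
together with their {\em counterparts}, obtained by $1\leftrightarrow4$,
$5\leftrightarrow6$. This system is preserved by the {\em sign change}
$(a_5,a_6)\to(-a_5,-a_6)$. It is also preserved by the substitution
$u_i\leftrightarrow v_i$, $5\leftrightarrow6$, which exchanges (1.4a,b) with
(1.4c,d). Thus the {\em reflection} $\R(x,y)\to\R(y,x)^T$ takes normalized solutions
to normalized solutions.

We shall use the linear combinations
\[
A_\pm=\tfrac12\big(a_1+a_4\pm(a_5-a_6)\big),\qquad
B_\pm=\tfrac12\big(a_5+a_6\pm(a_1-a_4)\big).
\]
The weights are recovered by
\[
2a_{1,4}=A_++A_-\pm(B_+-B_-),\qquad 2a_{5,6}=B_++B_-\pm(A_+-A_-),\tag{1.5}
\]
where the first index goes with the upper sign. The reflection exchanges $x$ with
$y$ and $A_+$ with $A_-$, and keeps $B_+$ and $B_-$.

\head{Proposition 1.1:} If a normalized solution has $a_7^4\not\equiv1$, then its
weights are holomorphic near some point $(o,o)$, and there they satisfy the
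{\em initial condition}
\[
a_1(x,x)=a_4(x,x)=1,\qquad a_5(x,x)=a_6(x,x)=a_7(x,x)=0.\tag{1.6}
\]

\head{Proof:} Choose a point $(x,o)$ at which the weights are holomorphic and
$a_5a_6(1-a_7^4)\ne0$. Keep $x$ fixed and let $y,z$ vary near $o$. Then $u_i$ and
$w_i$ are holomorphic, and they agree for $y=z$.

Equation (1.4a) and its counterpart form a linear system for $v_5,v_6$ with
determinant $1-u_7^2w_7^2\ne0$, whose free terms vanish for $y=z$. So $v_5,v_6$ are
holomorphic and vanish for $y=z$. Next, (1.4c) and (1.4f) form a linear system for
$v_1,v_7$ with holomorphic coefficients. For $y=z$ it reads
\[
u_6v_1+u_5u_7v_7=u_6,\qquad u_6u_7v_1+u_5v_7=u_6u_7 ,
\]
with determinant $u_5u_6(1-u_7^2)\neq0$. So $v_1,v_7$ are holomorphic and equal $1,0$
for $y=z$. The counterparts give the statement for $v_4$.\done

\head{Definition 1.2:} As in Ref. 7, a {\em gauge solution} is a normalized
eight-vertex solution satisfying (1.6).
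\medskip

From now on $F$ and $\varphi$ denote holomorphic functions of the color, $\lambda$
denotes a constant, and
\[
\tau=\lambda u+F(\xi)-F(\eta),\qquad
\delta=\varphi(\xi)-\varphi(\eta),\qquad \sigma=\varphi(\xi)+\varphi(\eta).
\]
The next proposition is needed only in \S 4.

\head{Proposition 1.3:} Up to (C), a normalized solution with $a_7^4\equiv1$ is one of
\begin{gather*}
a_1=a_4=a_5=a_6=H(u,\xi,\eta),\qquad a_7=1,\tag{1.7a}\\
a_1=a_4=a_5=-a_6=e^{\tau},\qquad a_7=i,\tag{1.7b}\\
a_{1,4}=\cosh\delta\pm\sinh\sigma,\qquad a_{5,6}=\cosh\sigma\pm\sinh\delta,
\qquad a_7=1,\tag{1.7c}
\end{gather*}
where $H$ is an arbitrary nonzero meromorphic function.

\head{Proof:} Using (C) with $N=i$ we may assume $a_7=1$ or $a_7=i$. Put
$\epsilon=a_7^2$.

Suppose first that $a_1^2\equiv a_5^2$. After a sign change $a_1=a_5=H$, and (1.4a,b)
give $a_4=H$, $a_6=\epsilon H$. The whole system now reduces to
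$(1-\epsilon)\big(H(x,y)H(y,z)-H(x,z)\big)=0$. For $\epsilon=1$ this gives (1.7a).
For $\epsilon=-1$ it gives $H=e^{\psi(x)-\psi(y)}$ locally, which is (1.7b) by (1.3).

Otherwise choose a point $(o,z)$ at which the weights are holomorphic and
$a_1^2\ne a_5^2$, and keep $z$ fixed. Solving (1.4a,b) for $u_1,u_5$ and then
(1.4c,d) for $u_6,u_4$ shows that the weights are holomorphic near $(o,o)$. Let
$e_i(\eta)=a_i(y,y)$. Setting $z=y$ in (1.4a,b) and their counterparts gives
\[
e_5=\epsilon e_6,\qquad a_1^2-a_5^2=e_1(\eta)-e_4(\eta)=a_6^2-a_4^2 .\tag{1.8}
\]
In particular $e_1\not\equiv e_4$, and $x=y$ gives $e_1^2-e_4^2=2(e_1-e_4)$. On the
other hand, (1.4e) minus its counterpart, at $x=y=z$, is
$e_1^2-e_4^2=(1+\epsilon)(e_1-e_4)$. Hence $\epsilon=1$ and $e_1+e_4=2$. Now (1.8)
gives $e_5^2-(e_1-1)^2=1$, so we can write
\[
e_{1,4}=1\pm\sinh2\varphi,\qquad e_5=e_6=\cosh2\varphi,\qquad\sinh2\varphi\not\equiv0.
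\]
The sum and the difference of (1.4e) and (1.4f) at $z=y$ become
\[
a_5-a_4=e^{2\varphi(\eta)}(a_1-a_6),\qquad a_1+a_6=e^{2\varphi(\eta)}(a_4+a_5),
\]
that is, $B_\pm=e^{\pm2\varphi(\eta)}A_\pm$. The reflected solution has the same
$e_i$, so also $B_\pm=e^{\pm2\varphi(\xi)}A_\mp$. Thus $A_+/A_-=e^{2\delta}$. Moreover
\[
a_1^2-a_5^2=(A_++B_+)(A_--B_-)=2A_+A_-\sinh2\varphi(\eta),
\]
so $A_+A_-=1$ by (1.8). As $A_\pm=1$ for $x=y$, we obtain $A_\pm=e^{\pm\delta}$ and
$B_\pm=e^{\pm\sigma}$, which is (1.7c).\done

\subsection*{\S 2. Hamiltonian coefficients and the curve of the weight functions}

Consider a gauge solution. It has $a_7^4\not\equiv1$, so by Proposition 1.1 its
weights are holomorphic for $x,y$ in a small bidisc around a point $o$. We work
there. A prime denotes the gradient with respect to $y$, and
$m_i(y)=a_i'(x,y)|_{x=y}$ are the {\em Hamiltonian coefficients}. Each has a spectral
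and a color component, and the equations below hold for both.

Differentiating (1.4b)--(1.4f) with respect to $z$ at $z=y$ gives
\begin{align*}
a_7'&=(m_4-m_1)a_7+m_7(a_1^2-a_5^2),\tag{2.1a}\\
a_6'&=m_6a_1-m_1a_6-m_7a_5a_7,\tag{2.1b}\\
a_1a_7'-a_7a_1'&=m_7a_4+a_7(m_1a_1-m_6a_6),\tag{2.1c}\\
a_1'&=m_1a_1-m_5a_6+m_7a_4a_7,\tag{2.1d}\\
a_7a_6'-a_6a_7'&=m_7a_5+a_7(m_1a_6-m_5a_1),\tag{2.1e}
\end{align*}
and the counterparts hold too. We have $a_1^2-a_5^2=(A_++B_+)(A_--B_-)$ and
$a_4^2-a_6^2=(A_-+B_-)(A_+-B_+)$. So the sum and the difference of (2.1a) and its
counterpart give
\[
a_7'=m_7(A_+A_--B_+B_-),\qquad (m_1-m_4)a_7=m_7(A_-B_+-A_+B_-).\tag{2.2}
\]
In particular $m_7\not\equiv0$, since otherwise $a_7(x,y)=a_7(x,x)=0$.

\head{Proposition 2.1:} Let $\Phi=a_1a_4+a_5a_6-1-a_7^2$.

(i) There is a constant $\Lambda$ with $\Phi=2\Lambda a_7$. If $\Lambda\ne0$, then
$a_1=a_4$ and $a_5=a_6$.

(ii) The functions $A_\mp B_\pm/a_7$ depend only on $y$, and the functions
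$A_\pm B_\pm/a_7$ depend only on $x$.

\head{Proof:} Insert (2.1d) and the counterpart of (2.1a) into (2.1c). Insert (2.1a)
and (2.1b) into (2.1e). The results are
\begin{align*}
(m_1+m_4)a_1a_7-(m_5+m_6)a_6a_7+m_7\big[a_4(1+a_7^2)-a_1(a_4^2-a_6^2)\big]&=0,\\
(m_1+m_4)a_6a_7-(m_5+m_6)a_1a_7+m_7\big[a_5(1+a_7^2)+a_6(a_1^2-a_5^2)\big]&=0.
\end{align*}
On replacing $1+a_7^2$ by $a_1a_4+a_5a_6-\Phi$ they become
\[
Pa_1+Qa_6=Ta_4,\qquad Pa_6+Qa_1=Ta_5,\tag{2.3}
\]
where
\[
P=(m_1+m_4)a_7,\qquad Q=m_7(a_1a_6+a_4a_5)-(m_5+m_6)a_7,\qquad T=m_7\Phi .
\]
Each of $P,Q,T$ is its own counterpart. Adding each equation in (2.3) to its
counterpart therefore gives
\[
(P-T)(a_1+a_4)+Q(a_5+a_6)=0,\qquad (P-T)(a_5+a_6)+Q(a_1+a_4)=0 .
\]
The determinant $(a_1+a_4)^2-(a_5+a_6)^2$ equals $4$ for $x=y$. Hence $P=T$ and $Q=0$,
and (2.3) reduces to $\Phi\,(a_1-a_4)=\Phi\,(a_5-a_6)=0$.

The equation $P=T$ shows that $\Phi/a_7$ is independent of $x$. By reflection it is
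also independent of $y$. This proves (i). The equation $Q=0$ reads
\[
(m_5+m_6)a_7=m_7(A_-B_++A_+B_-).\tag{2.4}
\]
Together with (2.2) it gives the first half of (ii), and reflection gives the
second.\done

It remains to integrate, and we use the following observation twice. Let
$\phi(x,y)$ be holomorphic, translation invariant and zero for $x=y$, and let $\phi'$
be independent of $x$. Then $\phi(x,y)-\phi(o,y)$ is independent of $y$. Hence
$\phi=\psi(x)-\psi(y)$ with $\psi=-\phi(o,\cdot)$, and $\psi$ has the form (1.3).

The observation applies to $\phi=\frac12\log(A_+/A_-)$. Indeed, if $B_+\not\equiv0$
or $B_-\not\equiv0$, then by (ii) the ratio $A_+/A_-$ is a function of $x$ times a
function of $y$. If $B_+=B_-=0$, then $a_4=a_1$ and $a_6=-a_5\not\equiv0$. In this
case $\Lambda=0$ by (i), so $m_1=m_4=0$ by $P=T$, and (2.1b,d) give
$A_\pm'=(m_7a_7\pm m_5)A_\pm$. Thus $\phi'=m_5(y)$. In both cases
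\[
A_+/A_-=e^{2(\theta_x-\theta_y)},\qquad \theta_x=\nu x_1+\varphi(\xi),
\]
with a constant $\nu$.

Let $c=\sqrt{A_+A_-}$, with $c=1$ for $x=y$, and let $s=a_7/c$. Then
$A_\pm=c\,e^{\pm(\theta_x-\theta_y)}$. Define $\kappa_\pm$ by
$B_\pm=\kappa_\pm s\,e^{\pm(\theta_x+\theta_y)}$. The functions in (ii) are
$\kappa_\pm e^{\pm2\theta_y}$ and $\kappa_\pm e^{\pm2\theta_x}$, so $\kappa_+$ and
$\kappa_-$ are constants. Put $K=\kappa_+\kappa_-$. Since
$a_1a_4+a_5a_6=A_+A_-+B_+B_-$, part (i) says that $(c,s)$ lies on the curve
\[
c^2+Ks^2=1+2\Lambda cs+c^2s^2 .\tag{2.5}
\]

To parametrize this curve, let $c(t),s(t)$ be the solution near $t=0$ of
\[
\dot c=(\Lambda+cs)c-Ks,\qquad \dot s=c-(\Lambda+cs)s,\qquad c(0)=1,\quad s(0)=0.
\tag{2.6}
\]
It satisfies
\[
\frac{d}{dt}(cs)=c^2-Ks^2,\qquad
\frac{d}{dt}(c^2+Ks^2)=2(\Lambda+cs)(c^2-Ks^2),\tag{2.7}
\]
so it stays on (2.5). The curve is smooth at $(1,0)$ and $\dot s(0)=1$, so $t$ is a
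local coordinate on it. Our point $(c,s)$ thus has a coordinate $t(x,y)$, which is
holomorphic, translation invariant and zero for $x=y$. By (2.7) we have
$a_7'=(c^2-Ks^2)\,t'$, and by (2.2) we have $a_7'=(c^2-Ks^2)\,m_7$. Hence
$t'=m_7(y)$, and the observation applies to $t$.

Finally, translation invariance of $B_\pm$ forces $\nu\kappa_\pm=0$. If
$\Lambda\neq0$, then $A_+=A_-$ and $B_+=B_-$ by (i). We have proved the following.

\head{THEOREM 2.2:} Near $(o,o)$, every gauge solution has the form
\[
A_\pm=c(t)\,e^{\pm(\theta_x-\theta_y)},\qquad
B_\pm=\kappa_\pm\,s(t)\,e^{\pm(\theta_x+\theta_y)},\qquad a_7=c(t)s(t).\tag{2.8}
\]
Here $c,s$ solve (2.6) with $K=\kappa_+\kappa_-$, and
\[
t=\lambda u+F(\xi)-F(\eta),\qquad \theta_x=\nu x_1+\varphi(\xi),\qquad
\nu\kappa_+=\nu\kappa_-=0 .
\]
If $\Lambda\ne0$, then $\theta=0$ and $\kappa_+=\kappa_-$.

\subsection*{\S 3. The gauge solutions}

We use these standard facts about Jacobi functions of complex modulus $k\ne0$ (see
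Ref. 20). The function $\sn$ is the solution of $(df/d\tau)^2=(1-f^2)(1-k^2f^2)$ with
value $0$ and derivative $1$ at the origin. Its derivative is $\cn\dn$, where
$\cn^2=1-\sn^2$ and $\dn^2=1-k^2\sn^2$, and we write $\cd=\cn/\dn$. Its addition
theorem is
\[
\sn(\tau+\mu)=\frac{\sn\tau\cn\mu\dn\mu+\sn\mu\cn\tau\dn\tau}{1-k^2\sn^2\tau\sn^2\mu}.
\]
For $k^2\ne1$ it is elliptic and takes every value. For $k^2=1$ we have $\cd=1$ and
$\sn=\tanh$, which takes every value except $\pm1$.

The second equation of (2.6) is $\dot s=c(1-s^2)-\Lambda s$. With (2.5) it gives
\[
\dot s^2=(1-s^2)(1-Ks^2)+\Lambda^2s^2,\qquad c=\frac{\dot s+\Lambda s}{1-s^2}.\tag{3.1}
\]
These equations, with $s(0)=0$ and $\dot s(0)=1$, determine $s$ and $c$. Constant
factors in $t$ will be absorbed into $\lambda$ and $F$.

\head{3.1 Baxter type: $\Lambda\ne0$.}
\medskip

Here $a_1=a_4=c$ and $a_5=a_6=\pm\sqrt K\,s$, so $K\ne0$. Let $\rho$ be a root of
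$(1-\rho)(K\rho-1)=\Lambda^2\rho$; it is neither $0$ nor $1$. Choose $k$ with
$k^2=1/(K\rho^2)$ and then $\mu$ with $\sn^2\mu=\rho$. The equation for $\rho$ says
that $(\cn\mu\dn\mu)^2=(\Lambda k\rho)^2$. For one of the two signs of $k$ we
therefore have
\[
K=\frac1{k^2\sn^4\mu},\qquad \Lambda=\frac{\cn\mu\dn\mu}{k\sn^2\mu}.\tag{3.2}
\]
The substitution $t=(k\sn\mu)\,\tau$, $s=(k\sn\mu)\,f(\tau)$ turns the first equation
of (3.1) into the equation of $\sn$. The second gives $c=\sn(\tau+\mu)/\sn\mu$ by the
addition theorem. Thus
\[
a_1=a_4=\frac{\sn(\tau+\mu)}{\sn\mu},\qquad a_5=a_6=\pm\frac{\sn\tau}{\sn\mu},
\qquad a_7=k\sn\tau\,\sn(\tau+\mu).\tag{3.3}
\]

\head{3.2 Free-Fermion type: $\Lambda=0$.}
\medskip

Now $\Phi=0$, which is the free-fermion condition. By adding a constant to $\varphi$
we may multiply $\kappa_+$ and divide $\kappa_-$ by any nonzero number.

If $K\ne0$, we arrange that $\kappa_+=\kappa_-=1/k$. With $t=k\tau$, (3.1) gives
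$s=k\sn\tau$ and $c=\cd\tau$. By (1.5),
\[
\begin{gathered}
a_{1,4}=\cosh\delta\,\cd\tau\pm\sinh\sigma\,\sn\tau,\qquad
a_{5,6}=\cosh\sigma\,\sn\tau\pm\sinh\delta\,\cd\tau,\\
a_7=k\sn\tau\,\cd\tau .
\end{gathered}\tag{3.4}
\]

If $K=0$, (3.1) gives $s=\sin\tau$ and $c=1/\cos\tau$ with $t=\tau$. When exactly one
of $\kappa_\pm$ vanishes, we arrange $\kappa_+=2$, $\kappa_-=0$, after a sign change if
necessary. Then
\[
a_{1,4}=\frac{\cosh\delta}{\cos\tau}\pm e^\sigma\sin\tau,\qquad
a_{5,6}=e^\sigma\sin\tau\pm\frac{\sinh\delta}{\cos\tau},\qquad a_7=\tan\tau .\tag{3.5}
\]
When both vanish, $\nu$ is unrestricted and
\[
a_1=a_4=\frac{\cosh(\nu u+\delta)}{\cos\tau},\qquad
a_5=-a_6=\frac{\sinh(\nu u+\delta)}{\cos\tau},\qquad a_7=\tan\tau .\tag{3.6}
\]
By the identity theorem, (3.3)--(3.6) hold for all $u$.

\head{3.3 Verification.}
\medskip

We show that the weights (2.8) satisfy the system (1.4). For small $t_1,t_2$ write
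$c_j=c(t_j)$, $s_j=s(t_j)$, $d_j=c_js_j$ and
\[
C_\pm=c_1c_2\pm Ks_1s_2,\qquad S_\pm=c_1s_2\pm s_1c_2 .
\]
We claim that
\[
\begin{aligned}
C_\mp&=(1\mp d_1d_2)\,c(t_2\pm t_1)=\frac{d_2\mp d_1}{s(t_2\mp t_1)},\\
S_\mp&=(1\mp d_1d_2)\,s(t_2\mp t_1)=\frac{d_2\mp d_1}{c(t_2\pm t_1)},
\end{aligned}\tag{3.7}
\]
where the upper signs hold for every $\Lambda$ and the lower signs for $\Lambda=0$.

Indeed, (2.5) gives
\[
C_-S_-=d_2(c_1^2+Ks_1^2)-d_1(c_2^2+Ks_2^2)=(d_2-d_1)(1-d_1d_2).\tag{3.8}
\]
With $\partial_\pm=\partial/\partial t_1\pm\partial/\partial t_2$, equations (2.6) and
(2.7) give
\begin{align*}
\partial_+S_-&=(d_1-d_2)S_+,& \partial_+(d_1d_2)&=C_-S_+,\\
\partial_-C_-&=(d_1-d_2)C_+,& \partial_-(d_1d_2)&=S_-C_+ .
\end{align*}
By (3.8), it follows that $\partial_+$ annihilates $S_-/(1-d_1d_2)$ and $\partial_-$
annihilates $C_-/(1-d_1d_2)$. Their values at $t_1=0$ identify these quotients as
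$s(t_2-t_1)$ and $c(t_2+t_1)$. Using (3.8) again we get all of (3.7) with the upper
signs. If $\Lambda=0$, then $c$ is even and $s$ is odd by uniqueness in (2.6), and
$t_1\to-t_1$ gives the lower signs.

Now let $t_u$, $t_v$ and $t_w=t_u+t_v$ be the values of $t$ in the three matrices. We
treat $t_u,t_v,\theta_x,\theta_y,\theta_z$ as independent variables, except that
$\theta=0$ and $\kappa_+=\kappa_-$ when $\Lambda\ne0$. This family is preserved by the
three symmetries of (1.4). Passing to counterparts is
$(\theta,\kappa_\pm)\to(-\theta,\kappa_\mp)$, the sign change is
$(\theta,\kappa_\pm)\to(-\theta,-\kappa_\mp)$, and the reflection is
$t_u\leftrightarrow t_v$, $\theta_x\leftrightarrow\theta_z$. So it suffices to check
\begin{align*}
(u_1-u_5)(w_1+w_5)&=v_5-u_7w_7v_6+(w_7v_1-u_7v_4)/v_7,\tag{3.9a}\\
(u_1-u_6)(v_1+v_5)&=w_1-u_7v_7w_4+(v_7w_5-u_7w_6)/w_7,\tag{3.9b}
\end{align*}
because the even and odd parts of these equations under the sign change are (1.4a,b)
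and (1.4e,f).

Take $(t_1,t_2,\alpha)=(t_u,t_w,\theta_y)$ in (3.9a) and
$(t_1,t_2,\alpha)=(t_u,t_v,\theta_x)$ in (3.9b). Put $r=e^{\alpha-\theta_z}$,
$p=\kappa_+e^{\alpha+\theta_z}$ and $q=\kappa_-e^{-\alpha-\theta_z}$. Since
$a_1+a_5=A_++B_+$, $a_1-a_5=A_--B_-$ and $a_1-a_6=A_+-B_-$, each left side is
\[
(c_1e^{\alpha}-\kappa_-s_1e^{-\alpha})(c_2e^{-\theta_z}+\kappa_+s_2e^{\theta_z})
=rc_1c_2-Kr^{-1}s_1s_2+pc_1s_2-qs_1c_2 .\tag{3.10}
\]
By (1.5), the two right sides are
\begin{gather*}
\frac{r+r^{-1}}2\,\frac{d_2-d_1}{s(t_v)}+\frac{p+q}2(1-d_1d_2)s(t_v)
+\frac{r-r^{-1}}2(1+d_1d_2)c(t_v)+\frac{p-q}2\,\frac{d_2+d_1}{c(t_v)},\\
\frac{r+r^{-1}}2(1-d_1d_2)c(t_w)+\frac{p+q}2\,\frac{d_2-d_1}{c(t_w)}
+\frac{r-r^{-1}}2\,\frac{d_2+d_1}{s(t_w)}+\frac{p-q}2(1+d_1d_2)s(t_w),
\end{gather*}
where $t_v=t_2-t_1$ in the first line and $t_w=t_2+t_1$ in the second. When
$\Lambda\ne0$ we have $r=1$ and $p=q$, so the last two terms of each line vanish. In
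every case, then, (3.7) turns both lines into
\[
\tfrac12\big[(r+r^{-1})C_-+(p+q)S_-+(r-r^{-1})C_++(p-q)S_+\big],
\]
and this equals (3.10).

Each of (3.3)--(3.6) is of the form (2.8); for (3.3), define $K$ and $\Lambda$ by (3.2).
So each satisfies (1.4) for small $t_u,t_v$, and hence everywhere by analytic
continuation. The initial condition is evident. This completes the proof of the main
theorem.

\head{THEOREM 3.1:} On a suitable disc of colors, and up to the common sign of $a_5$
and $a_6$, every gauge eight-vertex solution of (1.1) is given by (3.3), (3.4), (3.5)
or (3.6). Conversely, these formulas give gauge solutions for all holomorphic
$F,\varphi$ and all constants $\lambda,\nu,k,\mu$ with $k\ne0$ and
$\sn\mu\ne0,\infty$, provided that no weight vanishes identically.
\medskip

These are the six families of Ref. 7, whose equation numbers we mark by W. Formula
(3.3) is W(3.1). For $k^2=1$ it becomes W(3.2) on replacing $\tau,\mu$ by
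$i\tau,i\mu$. Formula (3.4) is W(3.8) with $G=\cosh2\varphi$ and $H=\sinh2\varphi$,
and for $k^2=1$ it is W(3.10). This hyperbolic form, which occurs in Murakami's
solution [6], fixes the branches of the square roots in W(3.9). Formula (3.5) is
W(3.11) with $G=e^{2\varphi}$, and (3.6) is W(3.13). Since $\lambda=\nu=0$ is allowed,
solutions independent of $u$ are included.

\head{Remark 1:} Nothing is lost by passing to a disc. The gradients
$t'=a_7'/(A_+A_--B_+B_-)$ and $(\log(A_+/A_-))'$ are meromorphic wherever the gauge
solution is. So $dF/d\xi$ and $d\varphi/d\xi$ extend meromorphically to its whole
domain of colors, and the formulas continue along all paths that avoid their poles.

\subsection*{\S 4. The general eight-vertex solution}

By \S 1, every eight-vertex solution can be normalized, and it is then either a gauge
solution or one of (1.7a)--(1.7c) up to (C). The proof of Proposition 1.3 shows that
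(1.7a) and (1.7b) solve (1.4). So does (1.7c): take $k=1$ in (3.4) and let
$t_u,t_v\to+\infty$ in the identities proved in \S 3.3. We obtain the complete list.

\head{THEOREM 4.1:} On a suitable disc of colors, every eight-vertex solution of (1.1)
is obtained by the transformations (B) and (C) from the Baxter type solution (3.3),
from one of the Free-Fermion type solutions (3.4)--(3.6), or from one of
(1.7a)--(1.7c). All of these solve (1.1).

\head{Remark 2:} Families (1.7a) and (1.7b) are the two trivial solutions of Ref. 7.
Family (1.7c) is missing from Proposition 1.1 there, and it cannot be reached from the
other families by (A)--(E) when $\sinh\sigma\not\equiv0$. Indeed, the transforms of
(1.7a,b) have $a_1=a_4$, and for the transforms of a gauge solution $a_7a_8/(a_2a_3)$
vanishes at $u=0$, $\xi=\eta$. For constant $\varphi$, (1.7c) is a known constant
solution [16]. An example, after scaling, is
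\[
a_1=7,\qquad a_4=1,\qquad a_5=a_6=5,\qquad a_2=a_3=a_7=a_8=4 .
\]
Since (1.7c) does not involve $u$, Wang's list is complete as it stands for solutions
whose normalized weights depend on the spectral parameter.
\medskip

The relations between Hamiltonian coefficients that are intermediate steps in Ref. 7
now follow from the normal form. Let $m_i$ denote only the derivative in $u$ at $u=0$,
$\xi=\eta$. Then (2.8) gives
\[
m_1^2-m_4^2=2\lambda^2\Lambda\,(\kappa_+e^{2\varphi}-\kappa_-e^{-2\varphi}),\qquad
m_5^2-m_6^2=2\lambda\nu\,(\kappa_+e^{2\varphi}+\kappa_-e^{-2\varphi}),
\]
and both expressions vanish by Theorem 2.2.

\subsection*{References}

\begin{enumerate}\small\itemsep1pt
\item[{[1]}] Yang, C. N., Phys. Rev. Lett. {\bf 19} (1967), 1312.

\item[{[2]}] Baxter, R. J., Ann. Phys. {\bf 70} (1972), 193--228.

\item[{[3]}] Fan, C. and Wu, F. Y., Phys. Rev. {\bf B2} (1970), 723.

\item[{[4]}] Felderhof, B. U., Physica {\bf 66} (1973), 279.

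\item[{[5]}] Bazhanov, V. V. and Stroganov, Yu. G., Theoret. and Math. Phys. {\bf 62}
(1985), 253--260.

\item[{[6]}] Murakami, J., Int. J. Mod. Phys. {\bf A7}, Suppl. {\bf 1B} (1992), 765.

\item[{[7]}] Wang, S.-K., Classification of eight-vertex solutions of the colored
Yang-Baxter equation, arXiv:q-alg/9712020.

\item[{[8]}] Krichever, I. M., Baxter's equations and algebraic geometry, Funkts.
Anal. Prilozh. {\bf 15}, no. 2 (1981), 22--35.

\item[{[9]}] Khachatryan, Sh. and Sedrakyan, A., On the solutions of the Yang-Baxter
equations with general inhomogeneous eight-vertex $R$-matrix: Relations with
Zamolodchikov's tetrahedral algebra, arXiv:1208.4339.

\item[{[10]}] Vieira, R. S., Solving and classifying the solutions of the Yang-Baxter
equation through a differential approach. Two-state systems, arXiv:1712.02341.

\item[{[11]}] Khachatryan, Sh., On the solutions to the multi-parametric Yang-Baxter
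equations, arXiv:1311.4994.

\item[{[12]}] de Leeuw, M., Paletta, C., Pribytok, A., Retore, A. L. and Ryan, P.,
Yang-Baxter and the Boost: splitting the difference, SciPost Phys. {\bf 11} (2021),
069.

\item[{[13]}] de Leeuw, M., Paletta, C., Pribytok, A., Retore, A. L. and Torrielli,
A., Free fermions, vertex Hamiltonians, and lower-dimensional AdS/CFT,
arXiv:2011.08217.

\item[{[14]}] Corcoran, L. and de Leeuw, M., All regular $4\times4$ solutions of the
Yang-Baxter equation, SciPost Phys. Core {\bf 7} (2024), 045.

\item[{[15]}] de Leeuw, M. and Posch, V., All $4\times4$ solutions of the quantum
Yang-Baxter equation, arXiv:2411.18685.

\item[{[16]}] Hietarinta, J., Phys. Lett. {\bf A165} (1992), 245.

\item[{[17]}] Sutherland, B., J. Math. Phys. {\bf 11} (1970), 3183.

\item[{[18]}] Edwards, H. M., A normal form for elliptic curves, Bull. Amer. Math.
Soc. {\bf 44} (2007), 393--422.

\item[{[19]}] Bernstein, D. J. and Lange, T., A complete set of addition laws for
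incomplete Edwards curves, Cryptology ePrint Archive, Paper 2009/580.

\item[{[20]}] Whittaker, E. T. and Watson, G. N., A Course of Modern Analysis, 4th
ed., Cambridge University Press, 1927, Chapters 20--22.
\end{enumerate}

\end{document}
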